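\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{{\bar{\mathfrak{p}}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Frob}{\mathrm{Frob}}
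\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\chr}{\mathrm{char}}

\begin{document}

\title[The non-commutative MC for CM-elliptic curves]{A short proof of the non-commutative Main Conjecture for CM-elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Bouganis and Venjakob \cite{BV} proved that an elliptic curve over $\Q$ with complex multiplication satisfies the non-commutative Main Conjecture of \cite{cfksv}, provided that its dual Selmer group has the torsion property needed to formulate it. This note gives a shorter proof of their theorem. We keep their plan, which is to carry the Katz measure and Rubin's two-variable theorem from an abelian subgroup of index two to the whole Galois group.

The hard part of \cite{BV} is to bring the coefficients of the $p$-adic $L$-function down from $\widehat{\Z_p^{nr}}$. There this is done inside $K_1$, by means of Blasius' theorem on Deligne's conjecture, Fr\"ohlich's Hom-description and an extension \cite{IV} of Taylor's fixed point theorem for group determinants. We need none of these. The addition formula for the Weierstrass zeta function shows that Frobenius multiplies the Katz measure by a single group element, and this element is a commutator. Multiplying the measure by an explicit commutator of units then makes it $\Zp$-valued without changing its class in $K_1$. Moreover, we check the interpolation formula for all Artin representations at once, and we use no result on pseudo-null submodules. The variant for CM cusp forms in \cite[\S3]{BV} is not considered.

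\section{The conjectures}\label{sec1}

Let $E/\Q$ be an elliptic curve with good ordinary reduction at a prime $p\geq5$. We put $F_\infty=\Q(E[p^\infty])$, $\G=G(F_\infty/\Q)$ and $\cH=G(F_\infty/\Q_{cyc})$, so that $\Gamma=\G/\cH\cong\Zp$. Embeddings of $\bar\Q$ into $\C$ and $\C_p$ are fixed, and $c\in\G$ is complex conjugation.

Let $\La=\La(\G)=\Zp[[\G]]$. Let $S$ be the set of $s\in\La$ for which $\La/\La s$ is finitely generated over $\La(\cH)$, and let $S^*=\bigcup_n p^nS$. The category $\M_\cH(\G)$ consists of the finitely generated $\La$-modules which become finitely generated over $\La(\cH)$ after dividing out their $p$-power torsion. The following facts hold for every compact $p$-adic Lie group $\G$ without elements of order $p$ and every closed normal subgroup $\cH$ with quotient $\Zp$.

\begin{thm}[{\cite[\S\S2--4]{cfksv}}]\label{K}
The sets $S$ and $S^*$ are Ore sets of non-zero divisors, and $\M_\cH(\G)$ is the category of finitely generated $S^*$-torsion modules. The map $\La_{S^*}^\times\to K_1(\La_{S^*})$ is surjective, and there is an exact sequence
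\[K_1(\La)\longrightarrow K_1(\La_{S^*})\stackrel{\partial}{\longrightarrow}K_0(\M_\cH(\G))\longrightarrow0.\]
Every $\xi\in K_1(\La_{S^*})$ has a value $\xi(\rho)\in\C_p\cup\{\infty\}$ at each Artin representation $\rho$. If $\xi$ is the class of $x\in\La\cap\La_{S^*}^\times$, then
\[\partial\xi=[\La/\La x]\qquad\text{and}\qquad\xi(\rho)=\det\rho(x).\]
\end{thm}

We write $X$ for the Pontryagin dual of the $p$-primary Selmer group of $E$ over $F_\infty$.

\begin{conj}[Torsion conjecture]\label{tor}
$X$ belongs to $\M_\cH(\G)$.
\end{conj}

Let $\Omega_\pm$ be the integrals of the N\'eron differential over generators of $H_1(E(\C),\Z)^\pm$. Let $R$ consist of $p$ and the primes at which $j(E)$ is not integral, and factor $1-a_pT+pT^2=(1-uT)(1-wT)$ with $u\in\Zp^\times$. For an Artin representation $\rho$ we denote by $\check\rho$ its contragredient and by $d^\pm(\rho)$ the multiplicity of $\pm1$ as an eigenvalue of $\rho(c)$.

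The symbol $\Frob$ always means arithmetic Frobenius, and all Euler factors are formed with $\Frob^{-1}$. Thus $P_p(\rho,T)=\det(1-\Frob_p^{-1}T\mid V_\rho^{I_p})$. Let $\ff_p(\rho)$ be the conductor exponent at $p$. Let $e_p(\rho)$ be the local constant of \cite{Tate} for the additive character $x\mapsto\exp(-2\pi ix)$ and the measure giving $\Zp$ volume one. We abbreviate
\[\cE(\rho)=e_p(\check\rho)\,\frac{P_p(\check\rho,u^{-1})}{P_p(\rho,w^{-1})}\,u^{-\ff_p(\check\rho)}.\]
This factor depends only on the restriction of $\rho$ to the decomposition group at $p$, and it is multiplicative in direct sums. A set of primes attached as a subscript to an $L$-function indicates omitted Euler factors.

\begin{conj}[Existence of the $p$-adic $L$-function]\label{ex}
Some $\cL_E\in K_1(\La_{S^*})$ satisfies, for all Artin representations $\rho$ of $\G$,
\[\cL_E(\check\rho)=\frac{L_R(E,\rho,1)}{\Omega_+^{d^+(\rho)}\Omega_-^{d^-(\rho)}}\,\cE(\rho).\]
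\end{conj}

\begin{conj}[Main Conjecture]\label{mc}
This element satisfies $\partial\cL_E=[X]$.
\end{conj}

These are the normalisations of \cite[\S1]{BV}. There the coefficients may lie in the ring of integers of a certain finite extension of $\Qp$. That version follows from ours by extension of scalars.

\section{The CM-case}\label{sec2}

From now on $E$ has complex multiplication by the ring of integers $\cO_K$ of $K=\Q(\sqrt{-d_K})$, and \emph{we assume Conjecture \ref{tor}}. Then $R=\{p\}$, the class number of $K$ is one, and $p$ splits as $\p\pb$, where $\p$ is induced by the embedding into $\C_p$. We write the period lattice of the N\'eron differential as $\Omega\cO_K$.

Let $\psi$ be the Gr\"ossencharacter of $E$, of conductor $\ff$. For an ideal $\fa$ prime to $\ff$, the number $\psi(\fa)$ generates $\fa$, and $\Frob_\fa$ acts as $\psi(\fa)$ on the torsion points of order prime to $\fa$. We have $\psi((\alpha))=\alpha$ for $\alpha\equiv1 \bmod\ff$, and $\psi(\bar\fa)=\bar\psi(\fa)$. In particular $w=\psi(\p)$ and $u=\psi(\pb)$.

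An automorphism which is non-trivial on $K$ acts conjugate-linearly on $T_pE$, so $K\subset F_\infty$. Put $G=G(F_\infty/K)$ and $H=G\cap\cH$. Let $\kappa_1,\kappa_2\colon G\to\Zp^\times$ give the action on $E[\p^\infty]$ and $E[\pb^\infty]$. Their product is the cyclotomic character, $\kappa_2$ is unramified at $\p$, and $c$ exchanges them. So $(\kappa_1,\kappa_2)$ maps the inertia groups at $\p$ and $\pb$ onto $\Zp^\times\times1$ and $1\times\Zp^\times$. Writing $\langle a,b\rangle$ for the element of $G$ with coordinates $a,b$, we obtain
\begin{equation}\label{group}
G=\Zp^\times\times\Zp^\times,\qquad \G=G\rtimes\{1,c\},\qquad c\langle a,b\rangle c=\langle b,a\rangle .
\end{equation}

The decomposition group at $p$ given by our embedding is that of $\p$, and it maps into $G$. Hence $e_p(\chi)$ and $\cE(\chi)$ make sense for Artin characters $\chi$ of $G$. We put $\chi^c(g)=\chi(cgc)$, and we write $L(\bar\psi\chi,s)$ for the primitive Hecke $L$-function of $\fa\mapsto\bar\psi(\fa)\chi(\Frob_\fa^{-1})$.

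Let $W=\widehat{\Z_p^{nr}}$, with Frobenius $\phi$, which we let act on the coefficients of $\La_W(G)=W[[G]]$. We fix $\tau\in G(\bar\Q_p/\Qp)$ which induces $\phi$ and acts trivially on $\mu_{p^\infty}$. Since $\kappa_1\kappa_2(\tau)=1$, its image in $G$ has the form $\langle t,t^{-1}\rangle$.

Finally, write $G=\Delta\times G_1$ with $\Delta=\mu_{p-1}^2$ and $G_1=(1+p\Zp)^2$. Then $\La(G)$ is a product of copies of the factorial ring $\Zp[[G_1]]\cong\Zp[[T_1,T_2]]$, indexed by the characters $\theta$ of $\Delta$, and likewise for $\La_W(G)$. We denote the components of $x$ by $x_\theta$, and characteristic ideals are formed componentwise.

We begin with the algebraic side. For an extension $N$ of $K$, let $\cX(N)$ be the Galois group of the maximal abelian $p$-extension of $N$ unramified outside $\p$. Put $\cX=\cX(F_\infty)$ and $Y=\cX\otimes\kappa_1^{-1}$.

\begin{prop}\label{ind}
$X\cong\La(\G)\otimes_{\La(G)}Y$.
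\end{prop}

\begin{proof}
The two idempotents of $\cO_K\otimes\Zp$ split the Selmer group into a $\p$-primary and a $\pb$-primary part. These are stable under $G$ and exchanged by $c$, so $X$ is induced from the dual of the first. By a theorem of Coates (\cite[Theorem 12]{Coates}, \cite[IV.1.5]{dS}), the $\p$-primary Selmer group over $N=K(E[\pb^n\p^\infty])$ is $\Hom(\cX(N),E[\p^\infty])$. In the direct limit over $n$ we get $\Hom(\cX,E[\p^\infty])$, whose dual is $Y$.
\end{proof}

\begin{lem}\label{muzero}
No component of $\chr(Y)$ is divisible by $p$.
\end{lem}

\begin{proof}
The fixed field $N$ of $J=1\times(1+p\Zp)$ is the compositum of the abelian extension $K(E[p])$ of $K$ with the $\Zp$-extension of $K$ unramified outside $\p$. For such a field $\cX(N)$ is finitely generated over $\Zp$, by the theorem of Gillard and Schneps (\cite{Gi,Sch}; see \cite[Theorem 1.1]{OV}).

Let $M$ be the largest abelian extension of $N$ inside the field cut out by $\cX$. As $J\cong\Zp$, we have $G(M/F_\infty)=\cX_J$. Away from $\p$, only the primes above $\pb$ ramify in $M/N$. There are finitely many of them, because $\kappa_1(\Frob_\pb)=u$ has infinite order, and each of their inertia groups injects into $J$. The quotient of $G(M/N)$ by these inertia groups is a quotient of $\cX(N)$. Hence $\cX_J$ is finitely generated over $\Zp$.

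By Nakayama's lemma $\cX$, and with it $Y$, is finitely generated over $\La(J)$. So $Y/pY$ is torsion over $\mathbb{F}_p[[G_1]]$, and the localisation of $Y$ at the prime $(p)$ of $\Zp[[G_1]]$ vanishes.
\end{proof}

\begin{lem}\label{f}
The ideal $\chr(Y)$ has a generator $f\in\La(G)$ such that $f\in S$ and $[X]=[\La(\G)/\La(\G)f]$ in $K_0(\M_\cH(\G))$.
\end{lem}

\begin{proof}
Let $S_G$ and $S_G^*$ be the Ore sets attached to $(G,H)$. Conjecture \ref{tor} and Proposition \ref{ind} give $Y\in\M_H(G)$. By Theorem \ref{K} for $G$, we have $[Y]=\partial f$ for a unit $f$ of $\La(G)_{S_G^*}$. Characteristic ideals are multiplicative in exact sequences, so they define a homomorphism on $K_0(\M_H(G))$, and it sends $\partial f$ to the fractional ideal $(f)$. Thus $f$ lies in $\La(G)$ and generates $\chr(Y)$, and $[Y]=[\La(G)/(f)]$.

Being a unit in the localisation, $f$ divides $p^ns$ for some $n$ and some $s\in S_G$. By Lemma \ref{muzero} it divides $s$, so $\La(G)/(f)$ is finitely generated over $\La(H)$. Now apply the exact functor $\La(\G)\otimes_{\La(G)}-$.
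\end{proof}

We turn to the analytic side. For an Artin character $\chi$ of $G$ with $n=\ff_p(\chi)$ and a generator $\zeta=(\zeta_n)$ of $\Zp(1)$, put
\[g_\zeta(\chi)=\chi(\tau)^n\sum_{a\in(\Z/p^n)^\times}\chi(\langle a,1\rangle)\,\zeta_n^{-a},\]
which means $1$ if $n=0$. For $\zeta_n=\exp(2\pi i/p^n)$ this is the usual expression of $e_p(\check\chi)$ as a Gauss sum (\cite[(3.2.6)]{Tate}, \cite[\S2.8]{LZ}). For an arbitrary generator, $\zeta_n=\exp(2\pi ir/p^n)$ with $r\in\Zp^\times$, it follows that
\begin{equation}\label{gauss}
e_p(\check\chi)=\chi(\langle r,1\rangle)\,g_\zeta(\chi).
\end{equation}

\begin{thm}[Katz, de Shalit; Yager, Rubin]\label{katz}
There are $\Omega_p\in W^\times$, a generator $\zeta$ of $\Zp(1)$ and a measure $\mu_0\in\La_W(G)$ with the following properties.
\begin{enumerate}
\item For every Artin character $\chi$ of $G$, with $n=\ff_p(\chi)$,
\[\frac1{\Omega_p}\int_G\kappa_1\chi\,d\mu_0=\Big(\frac wp\Big)^n g_\zeta(\chi)\,P_p\Big(\check\chi,\frac wp\Big)\,\frac{L_{\{\pb\}}(\bar\psi\chi,1)}{\Omega}.\]
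\item $\chr(\cX)\La_W(G)=\mu_0\La_W(G)$.
\end{enumerate}
\end{thm}

Here the $\theta$-component of $\mu_0$ is, as usual, the $\theta$-branch of de Shalit's measure $\mu(\fg\pb^\infty)$, where $\fg$ is the prime-to-$p$ part of the conductor of $\theta$. The characters of $G_1$ are unramified outside $p$, so no Euler factor outside $p$ is lost. Part (1) is \cite[Theorem II.4.14]{dS} for characters of type $(1,0)$, with the power of $2\pi$ corrected as in \cite[after (46)]{DLR}. The period used there differs from $\Omega$ by a $p$-adic unit of $K$, which we absorb into $\Omega_p$. Part (2) is \cite[Theorem 4.1(i)]{Ru} combined with \cite[Theorem 1]{Ya}; see also \cite[Theorem 3.3.1]{BCG}.

\begin{cor}\label{mu}
There is a generator $\mu$ of $f\La_W(G)$ such that, for all Artin characters $\chi$ of $G$,
\[\mu(\chi)=\ell(\chi)\,\cE(\chi),\qquad\text{where}\quad\ell(\chi)=L_{\{p\}}(\bar\psi\chi,1)/\Omega.\]
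\end{cor}

\begin{proof}
The automorphism $\mathrm{Tw}\colon g\mapsto\kappa_1(g)g$ of $\La_W(G)$ maps $\chr(\cX)$ to $\chr(Y)$. Take $\mu=\Omega_p^{-1}\langle r,1\rangle\mathrm{Tw}(\mu_0)$, with $r$ as in \eqref{gauss}. The formula follows from $w/p=u^{-1}$ and
\[L_{\{p\}}(\bar\psi\chi,1)=P_p(\chi,w^{-1})\,L_{\{\pb\}}(\bar\psi\chi,1).\qedhere\]
\end{proof}

In Conjecture \ref{ex} the argument of $\cL_E$ is $\check\rho$ and not $\rho$. As in \cite{BV}, this is dealt with by the functional equation (compare \cite[II.6.4]{dS}). Let $x\mapsto x^*$ be the involution of $\La_W(G)$ induced by $\langle a,b\rangle\mapsto\langle b^{-1},a^{-1}\rangle$, so that $x^*(\chi)=x(\check\chi^c)$.

\begin{lem}\label{fe}
The measure $\mu^*$ also generates $f\La_W(G)$.
\end{lem}

\begin{proof}
Fix $\theta$, and let $\chi=\theta\eta$, where $\eta$ is an Artin character of $G_1$ which is non-trivial on both factors. Then $n=\ff_p(\chi)$ and $m=\ff_p(\chi^c)$ are positive, so all Euler factors at $p$ are trivial. As $L(\bar\psi\check\chi^c,s)=L(\psi\check\chi,s)$, we have
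\[\Omega\,\mu(\chi)=u^{-n}e_p(\check\chi)L(\bar\psi\chi,1),\qquad
\Omega\,\mu^*(\chi)=u^{-m}e_p(\chi^c)L(\psi\check\chi,1).\]
Hecke's functional equation reads $L(\bar\psi\chi,1)=(\prod_v\varepsilon_v)L(\psi\check\chi,1)$. We form the local constants $\varepsilon_v$ with an additive character whose components above $p$ are the one defining $e_p$.

Now $\bar\psi$ is unramified above $p$, and $\eta$ is unramified elsewhere. So the rule for unramified twists \cite[(3.2.6.3)]{Tate} gives
\[\varepsilon_\p=(u/p)^ne_p(\chi),\qquad\varepsilon_\pb=u^{-m}e_p(\chi^c),\qquad\prod_{v\nmid p}\varepsilon_v=C\,\eta(\gamma),\]
where $C\in\bar\Q^\times$ and $\gamma\in G_1$ depend only on $\theta$. Since $e_p(\chi)e_p(\check\chi)=\pm p^n$, with the sign $\theta(\langle-1,1\rangle)$, we obtain $\mu(\chi)=\pm C\eta(\gamma)\mu^*(\chi)$.

By Weierstrass preparation in each variable, $\mu_\theta=\pm C\gamma\,(\mu^*)_\theta$. No component of $\mu$ is divisible by $p$ (Lemma \ref{muzero}), and so the same holds for $\mu^*$. Therefore $C\in W^\times$.
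\end{proof}

Next we determine the action of $\phi$ on $\mu$. The only rationality statement required is the following classical one (compare \cite{GS}), for which we give a direct proof. Its link between Eisenstein series of weight one and slopes is also the basis of \cite{KM}.

\begin{lem}\label{rec}
The number $\ell(\chi)$ is algebraic. If $\sigma\in G(\bar\Q/K)$ fixes the values of $\chi$, then $\sigma(\ell(\chi))=\chi(\sigma)\ell(\chi)$.
\end{lem}

\begin{proof}
Identify $E$ with the curve $y^2=4x^3-g_2x-g_3$ attached to the lattice $\Omega\cO_K$, so that $g_2,g_3\in\Q$. For $z\in E(\C)=\C/\Omega\cO_K$, let $E_1(z)$ be the value at $s=1$ of the analytic continuation of
\[\sum_{0\neq x\in z+\Omega\cO_K}\bar x\,|x|^{-2s}.\]
This function is odd. Away from the lattice it differs from the Weierstrass zeta function by an $\mathbb{R}$-linear function of $z$ (\cite[Chapter VIII]{Weil}, \cite[\S1]{GS}).

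Suppose that $P_1+P_2+P_3=O$. If one of the points is $O$, then $\sum_iE_1(P_i)=0$. Otherwise the addition formula for the zeta function says that $-2\sum_iE_1(P_i)$ is the slope of the line cutting out the three points. In both cases the sum commutes with every automorphism $\sigma$ of $\C$. Hence $P\mapsto\sigma(E_1(P))-E_1(\sigma P)$ is a homomorphism from $E(\C)$ to the torsion-free group $\C$. It follows that
\begin{equation}\label{equiv}
\sigma(E_1(P))=E_1(\sigma P)\quad\text{for all torsion points }P.
\end{equation}
In particular these values are algebraic.

Choose a positive integer $m$ divisible by $p$, by $\ff$ and by the conductor of $\chi$. Let $P$ be the point $\Omega/m$, which is defined over the ray class field $K(m)$. As $\fa$ runs through the integral ideals in the ray class of an integral ideal $\fb$ modulo $m$, the generator $\psi(\fa)$ runs exactly once through $\psi(\fb)+m\cO_K$. So the corresponding partial $L$-function of $\bar\psi$ has the value $\frac\Omega mE_1(\psi(\fb)P)=\frac\Omega mE_1(\Frob_\fb P)$ at $s=1$. Summing over the classes gives
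\[\frac{L_{\{\mathfrak q\mid m\}}(\bar\psi\chi,1)}{\Omega}=\frac1m\sum_{g\in G(K(m)/K)}\chi(g)^{-1}E_1(gP).\]
By \eqref{equiv} the right hand side has the asserted properties. The left hand side differs from $\ell(\chi)$ by finitely many Euler factors, and these are non-zero elements of $K(\chi)$.
\end{proof}

\begin{prop}\label{frob}
$\phi(\mu)=\langle t,t^{-1}\rangle\mu$ and $\phi(\mu^*)=\langle t,t^{-1}\rangle\mu^*$.
\end{prop}

\begin{proof}
By \eqref{group}, an Artin character $\chi$ of $G$ takes its values in $\Qp(\mu_{p^\infty})$. By \eqref{gauss}, $\cE(\chi)$ lies in this field too. So $\tau$ fixes both, and Lemma \ref{rec} gives
\[\phi(\mu)(\chi)=\tau(\mu(\chi))=\chi(\tau)\mu(\chi).\]
A measure is determined by its values at Artin characters, which proves the first formula. The second follows because $*$ commutes with $\phi$ and fixes $\langle t,t^{-1}\rangle$.
\end{proof}

It remains to pass from $\Omega$ to $\Omega_\pm$. For this we use the correction term of \cite{BV}.

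\begin{lem}\label{per}
The element $z=\frac{\Omega}{\Omega_+}\frac{1+c}2+\frac{\Omega}{\Omega_-}\frac{1-c}2$ is a unit of $\La(\G)$.
\end{lem}

\begin{proof}
Let $A=\cO_K\otimes\Z_{(p)}$. As $p$ is odd, $A\Omega=\Z_{(p)}\Omega_+\oplus\Z_{(p)}\Omega_-$. Multiplication by the unit $\sqrt{-d_K}$ of $A$ exchanges the real and the imaginary axis, and so it exchanges the two summands. Thus $A\Omega_\pm=A\Omega$, that is, $\Omega/\Omega_\pm\in A^\times\subset\Zp^\times$.
\end{proof}

\begin{thm}[Bouganis--Venjakob]\label{main}
Assume Conjecture \ref{tor}. Then there is an element of $K_1(\La(\G)_S)$ for which Conjectures \ref{ex} and \ref{mc} hold. It can be taken to be the class of a measure $\cL_E\in S\subset\Zp[[\G]]$.
\end{thm}

\begin{proof}
By Lemma \ref{fe} and Proposition \ref{frob} we may apply Proposition \ref{descent} of the appendix to $\mu^*$. It yields a generator $\lambda$ of $f\La(G)$ with $\det\rho(\lambda)=\det\rho(\mu^*)$ for all Artin representations $\rho$ of $\G$. Put
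\[\cL_E=z\lambda.\]
Then $\La(\G)\cL_E=\La(\G)f$, so Lemma \ref{f} gives $\cL_E\in S$ and $\partial\cL_E=[X]$.

Let $\rho$ be an Artin representation of $\G$, and write $\rho|_G=\chi_1\oplus\dots\oplus\chi_d$. Conjugation by $c$ permutes the $\chi_i$, whence
\[\det\check\rho(\lambda)=\prod_i\mu^*(\check\chi_i)=\prod_i\mu(\chi_i^c)=\prod_i\ell(\chi_i)\,\cE(\chi_i).\]
The decomposition group at $p$ maps into $G$, so $\prod_i\cE(\chi_i)=\cE(\rho)$. The representation on $H^1(E)$ is induced from $\bar\psi$, and $\Ind(\bar\psi)\otimes\rho=\Ind(\bar\psi\otimes\rho|_G)$. Therefore $\prod_i\ell(\chi_i)=\Omega^{-d}L_R(E,\rho,1)$. Multiplying by
\[\det\check\rho(z)=\Omega^d\,\Omega_+^{-d^+(\rho)}\Omega_-^{-d^-(\rho)}\]
we obtain the formula of Conjecture \ref{ex}.
\end{proof}

We close the section with three comments, which are not needed for the theorem.

\begin{rem}
If $E$ has complex multiplication by a non-maximal order, then it is $\Q$-isogenous, by an isogeny of degree $2$ or $3$, to a curve with complex multiplication by $\cO_K$. Such an isogeny changes neither $F_\infty$, nor $X$, nor the $L$-values, and it multiplies $\Omega_\pm$ by elements of $\Z_{(p)}^\times$. These are absorbed by $z$, so Theorem \ref{main} holds for such curves as well.
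\end{rem}

\begin{rem}
The theorem of \cite{BV} asserts existence only, but at most one element of $K_1(\La_{S^*})$ satisfies both conjectures. Indeed, a second one has the form $\cL_Ex$ with $x\in K_1(\La)$. Fix $\rho$, and let $\eta$ run through the Artin characters of $\Gamma$. The numbers $\cL_E(\rho\eta)$ and $x(\rho\eta)$ are values of non-zero power series \cite[Lemma 3.3]{cfksv}. So $x(\rho\eta)=1$ for almost all $\eta$, and hence for all $\eta$. By \cite[Proposition 1.5.1]{FK} this puts $x$ in $\varprojlim_U SK_1(\Zp[\G/U])$. That group is trivial, since the $\G/U$ have abelian Sylow $p$-subgroups \cite[Proposition 12.7]{Ol}.
\end{rem}

\begin{rem}
We have $t^{-1}=\kappa_2(\tau)=u$, which is not a root of unity. So Proposition \ref{frob} shows that $\mu$ itself is not $\Zp$-valued, as was expected at the end of \cite[\S2]{BV}.
\end{rem}

\section{Appendix: Galois descent by a commutator}

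In this appendix $G$ and $\G$ are the groups in \eqref{group}. Relations of the shape $\phi(x)=\tau x$ are familiar from the two-variable Coleman map (\cite[\S2]{Ya}, \cite[\S3.2]{LZ}, \cite[\S2]{Ve}). The idea that the class of $\tau$ in $K_1$ governs the coefficient ring of a $p$-adic $L$-function is due to Fukaya and Kato \cite{FK}. In our case $\langle t,t^{-1}\rangle$ is the commutator of $\langle t,1\rangle$ and $c$. The point of the next result is that this can be exploited in $\La_W(G)$ itself, because the unit in Rubin's theorem already supplies the necessary period.

\begin{prop}\label{descent}
Let $f\in\La(G)$ have non-zero components, and let $t\in\Zp^\times$. Let $\nu$ be a generator of $f\La_W(G)$ with $\phi(\nu)=\langle t,t^{-1}\rangle\nu$. Then there is a unit $y\in\La_W(G)^\times$ such that
\[\lambda=\nu\cdot cyc^{-1}y^{-1}\]
is a generator of $f\La(G)$. In particular $\det\rho(\lambda)=\det\rho(\nu)$ for all Artin representations $\rho$ of $\G$.
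\end{prop}

\begin{proof}
Write $\nu=vf$ with $v\in\La_W(G)^\times$. As $f$ is a non-zero divisor fixed by $\phi$, we have $\phi(v)=\langle t,t^{-1}\rangle v$. Let $y$ be the image of $v$ under the endomorphism of $\La_W(G)$ induced by $\langle a,b\rangle\mapsto\langle a,1\rangle$. Then $y$ is a unit, and
\[\phi(y)=\langle t,1\rangle\,y,\qquad\phi(cyc^{-1})=\langle1,t\rangle\,cyc^{-1}.\]
Hence $\phi$ multiplies the unit $v\cdot cyc^{-1}\cdot y^{-1}$ of $\La_W(G)$ by
\[\langle t,t^{-1}\rangle\langle1,t\rangle\langle t^{-1},1\rangle=1.\]
Since $W^{\phi=1}=\Zp$, this unit and its inverse lie in $\La(G)$, and $\lambda$ is its product with $f$. Finally, $cyc^{-1}y^{-1}$ is a commutator in $\La_W(\G)^\times$, so it has determinant one in every representation.
\end{proof}

\end{document}
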